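\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title{An elementary approach to sets of lengths with maximal elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a transfer Krull monoid over a finite abelian group $G$. Geroldinger and Zhong introduced the set $\Delta_\rho(H)$ of differences of long sets of lengths with maximal elasticity, and they proved that $\Delta_\rho(H)=\{1\}$ for three families of groups. For two of the families their proof depends on the classification of the longest minimal zero-sum sequences. We give one short argument which needs no classification. It applies to every group that is neither cyclic nor an elementary $2$-group, and so it also proves their conjecture on $\Delta_\rho(H)$.
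\end{abstract}

\maketitle

\section{Introduction}\label{1}

Let $H$ be an atomic monoid. The set of lengths $\mathsf L(a)$ of a non-unit $a\in H$ consists of all $k$ such that $a$ is a product of $k$ atoms. The elasticity of such a set $L$ is $\rho(L)=\sup L/\min L$, and $\rho(H)$ is the supremum of these numbers. Following Geroldinger and Zhong \cite{GZ}, we write $\Delta_\rho(H)$ for the set of those $d\in\N$ for which, given any $k\in\N$, one can find a set of lengths $L$ and an integer $y$ with
\begin{equation}\label{eq:def}
\rho(L)=\rho(H)\qquad\text{and}\qquad \{y,y+d,\ldots,y+kd\}\subset L\subset y+d\Z .
\end{equation}

Suppose that $H$ is a transfer Krull monoid over a finite abelian group $G$, for example the monoid of nonzero integers of a number field with class group $G$. The main result of \cite{GZ} in this setting (Theorems 3.7, 3.9, and 3.11 there) is that $\Delta_\rho(H)=\{1\}$ if $G$ has rank two, if $G\cong C_2\oplus C_2\oplus C_{2n}$ with $n\ge2$, or if $G\cong C_{p^k}^r$ with $r\ge 2$ and a prime power $p^k\ge3$. Conjecture 3.20 of \cite{GZ} predicts that, for $|G|>4$, the equality fails exactly for cyclic groups and elementary $2$-groups. Bashir, Geroldinger, and Zhong \cite{BGZ} confirmed it for further $p$-groups, for certain groups of exponent $pq$, and for exponents in $[3,11]\setminus\{8\}$. The conjecture is recorded as open in \cite{Ya}, and we are not aware of a later solution.

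For the first two families, the proofs in \cite{GZ} run case by case through a complete list of the minimal zero-sum sequences of maximal length. These lists are deep results. The second is due to Schmid \cite{Sc}, and the proof of the first takes more than a hundred pages (see the introduction of \cite{GLY}). The purpose of this note is to replace the lists and the case analysis by a single elementary argument. We show in Theorem \ref{3.6} that, for $|G|\ge3$,
\begin{quote}
\emph{$\Delta_\rho(H)=\{1\}$ if and only if $G$ is neither cyclic of order at least four nor an elementary $2$-group of rank at least three.}
\end{quote}
This contains the three theorems above and the conjecture.

The idea is to study the obstruction instead of the long sequences. A difference $d\ge2$ yields a minimal zero-sum sequence $U$ of maximal length such that, over the terms of $U$ and their negatives, factorization lengths are well defined modulo $d$. This congruence alone has two consequences. A term of order at least three which is generated by other terms is a multiple of just one of them (Lemma \ref{3.3}), and the terms inside a cyclic subgroup are far apart (Lemma \ref{3.4}). Counting the terms which generate a largest cyclic subgroup then shows that $U$ is too short.

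Section \ref{2} contains the reduction to zero-sum sequences, and Section \ref{3} the proof. Section \ref{4} is a supplement, in which we recover the results of \cite{GZ} on the exceptional groups (Theorems 3.5, 3.13, and 3.14 there). The continued fraction criterion of \cite{GZ} and its section on weakly Krull monoids are separate topics, which we do not treat.

\section{Background on sets of lengths}\label{2}

For $a,b\in\Z$ we put $[a,b]=\{x\in\Z\mid a\le x\le b\}$. Throughout, $G$ is an additive finite abelian group with $|G|\ge3$. A set $X\subset G\setminus\{0\}$ is \emph{independent} if $\la X\ra=\bigoplus_{h\in X}\la h\ra$.

A \emph{sequence} over $G_0\subset G$ is an element $S=g_1\cdot\ldots\cdot g_\ell$ of the free abelian monoid on $G_0$, and its divisors are its subsequences. It has length $|S|=\ell$, sum $\sigma(S)=g_1+\ldots+g_\ell$, and support $\supp(S)=\{g_1,\ldots,g_\ell\}$, and we put $-S=(-g_1)\cdot\ldots\cdot(-g_\ell)$. The sequences over $G_0$ with sum zero form a monoid $\mathcal B(G_0)$. Its atoms are the minimal zero-sum sequences, and from now on the word \emph{atom} refers to them. The Davenport constant $\mathsf D(G)\ge3$ is the largest length of an atom over $G$. A sequence $S$ is \emph{zero-sum free} if no nonempty subsequence has sum zero. In that case $(-\sigma(S))S$ is an atom, so $|S|<\mathsf D(G)$.

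A monoid $H$ is \emph{transfer Krull over $G$} if it admits a weak transfer homomorphism to $\mathcal B(G)$. All we need about this notion is that $H$ and $\mathcal B(G)$ then have the same sets of lengths (\cite[Lemma 4.2]{Ge}). Hence $\rho(H)$ and $\Delta_\rho(H)$ agree with the corresponding invariants of $\mathcal B(G)$, which are denoted by $\rho(G)$ and $\Delta_\rho(G)$.

For $G_0\subset G$, the set $\{k-\ell\mid k,\ell\in\mathsf L(B),\ B\in\mathcal B(G_0)\}$ is closed under addition and negation. It therefore equals $\delta(G_0)\Z$ for an integer $\delta(G_0)\ge0$. When positive, $\delta(G_0)$ is the minimal distance, usually written $\min\Delta(G_0)$. For an atom $A=g_1\cdot\ldots\cdot g_\ell$ with $\ell\ge2$ we have $(-A)A=\prod_{i}\big((-g_i)g_i\big)$. Thus, if $G_0=-G_0\subset G\setminus\{0\}$, then
\begin{equation}\label{eq:length}
\delta(G_0)\ \text{ divides }\ |A|-2\quad\text{for every atom $A$ over $G_0$}.
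\end{equation}

This observation and the following reduction come from \cite[Section 3]{GZ}. We include a direct proof.

\begin{lemma}\label{2.1}\
\begin{enumerate}
\item We have $\rho(G)=\mathsf D(G)/2$. A nonempty $B\in\mathcal B(G)$ has maximal elasticity, meaning that $\rho(\mathsf L(B))=\rho(G)$, if and only if it is both a product of atoms of length $\mathsf D(G)$ and a product of atoms of length two.
\item If $B$ has maximal elasticity, then $\delta(\supp(B))\in\Delta_\rho(G)$. In particular, $\Delta_\rho(G)\neq\emptyset$.
\item For every $d\in\Delta_\rho(G)$ there is an atom $U$ of length $\mathsf D(G)$ such that each power of $(-U)U$ divides some $B\in\mathcal B(G)$ whose set of lengths satisfies \eqref{eq:def} with $k\ge1$. In particular, $d$ divides $\delta\big(\supp((-U)U)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Write $B=0^mB'$ with $0\notin\supp(B')$. Then $\max\mathsf L(B)\le m+|B'|/2$ and $\min\mathsf L(B)\ge m+|B'|/\mathsf D(G)$. So $\rho(\mathsf L(B))\le\mathsf D(G)/2$, with equality precisely when $m=0$ and both bounds are attained. This happens for $B=(-U)U$ if $U$ is an atom of length $\mathsf D(G)$.

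2. Put $d=\delta(\supp(B))$, which is positive because $|\mathsf L(B)|>1$. Some zero-sum sequence over $\supp(B)$ has two lengths differing by $d$, and it divides a power $B^j$. By 1., all powers of $B$ have maximal elasticity. Hence $\mathsf L(B^{jk})$ satisfies \eqref{eq:def}.

3. For each $k$, choose $B_k$ such that $\mathsf L(B_k)$ satisfies \eqref{eq:def}. By 1., $B_k=-B_k$ and $B_k$ is a product of atoms of length $\mathsf D(G)$. There are finitely many such atoms, and $|B_k|\to\infty$. So for one of them, say $U$, every power of $U$ divides some $B_k$. Since $B_k=-B_k$, every zero-sum sequence $A$ over $\supp((-U)U)$ then divides some $B_k$. A translate of $\mathsf L(A)$ lies in $\mathsf L(B_k)$, so all lengths of $A$ are congruent modulo $d$.
\end{proof}

\section{Transfer Krull monoids}\label{3}

Let $K\subset G$ be a subgroup. We call a nonempty sequence $T$ \emph{minimal modulo $K$} if $\sigma(T)\in K$ and no proper nonempty subsequence of $T$ has its sum in $K$. For example, $g^q$ is minimal modulo $K$ if $q$ is the order of $g$ modulo $K$. The atoms are the sequences which are minimal modulo $\{0\}$.

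\begin{lemma}\label{3.1}
Let $K\subset K'$ be subgroups of $G$, and let $T$ be minimal modulo $K'$. Let $S$ be a sequence over $K'$ such that $\sigma(TS)\in K$ and no nonempty subsequence of $S$ has its sum in $K$. Then $TS$ is minimal modulo $K$. If $K'=K+\la X\ra$, then there is such an $S$ over $X$.
\end{lemma}

\begin{proof}
Let $T'\mid T$ and $S'\mid S$ with $\sigma(T'S')\in K$. Then $\sigma(T')\in K'$, so $T'$ is empty or equal to $T$. In the first case $S'$ is empty, and in the second case its complement in $S$ is empty. For the last statement, take a shortest $S$ over $X$ with $\sigma(TS)\in K$.
\end{proof}

\emph{In Lemmas \ref{3.2}--\ref{3.4} we fix a set $G_0=-G_0\subset G\setminus\{0\}$ with $d=\delta(G_0)\ge2$. All sequences are over $G_0$, and $\equiv$ denotes congruence modulo $d$.} Thus, if a product of $k$ atoms equals a product of $\ell$ atoms, then $k\equiv\ell$. By \eqref{eq:length}, we have $\ord(g)\equiv2$ for all $g\in G_0$.

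The computation in the first part of the next lemma occurs in \cite[Section 3]{BGZ} in the case where $T$ is a power of one element.

\begin{lemma}\label{3.2}\
\begin{enumerate}
\item Let $g\in G_0$, and let $T$ be minimal modulo $\la g\ra$ with $\sigma(T)=cg$, where $c\in[1,\ord(g)-1]$. Then $c\equiv1$ and $|T|\equiv1$.
\item Let $X\subset G_0$ be independent and $g\in X$. If $T_1,T_2,T_3$ are minimal modulo $\la X\ra$ and $\sigma(T_1)+\sigma(T_2)=\sigma(T_3)$, then one of these three sums lies in $\la X\setminus\{g\}\ra$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $n=\ord(g)$.

1. By Lemma \ref{3.1}, $T(-g)^c$ and $Tg^{n-c}$ are atoms. The equation
\[
\big(T(-g)^c\big)\cdot g^n=\big(Tg^{n-c}\big)\cdot\big((-g)g\big)^c
\]
gives $2\equiv1+c$. Moreover, $|T|+c\equiv2$ by \eqref{eq:length}.

2. Otherwise, the $g$-coordinate of $\sigma(T_i)$ is some $c_i\in[1,n-1]$ for each $i$. By Lemma \ref{3.1}, we can multiply $T_i$ by a sequence over $X\setminus\{g\}$ so that it becomes minimal modulo $\la g\ra$. Its sum is then $c_ig$, so $c_i\equiv1$ by 1. But $c_3$ is either $c_1+c_2\equiv2$ or $c_1+c_2-n\equiv0$, a contradiction.
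\end{proof}

The next lemma is the key step. The doubling argument in the second half of its proof is adapted from \cite[Lemma 3.10]{GZ}, where independence is a hypothesis. The first half shows that independence holds automatically.

\begin{lemma}\label{3.3}
Let $X\subset G_0$ and $g\in G_0$. Let $q$ be the order of $g$ modulo $\la X\ra$, and put $y=qg$. Then $2y=0$, or $y\in\la e\ra$ for some $e\in X$.
\end{lemma}

\begin{proof}
We may assume that $X$ is minimal subject to $y\in\la X\ra$, since this does not change $q$. We suppose that $|X|\ge2$ and show that $2y=0$.

First we claim that $X$ is independent. If not, choose a maximal independent subset $X'\subset X$ and an element $h\in X\setminus X'$, and let $a$ be the order of $h$ modulo $\la X'\ra$. The maximality of $X'$ gives $ah\ne0$, so $ah\notin\la X'\setminus\{e\}\ra$ for some $e\in X'$. By Lemma \ref{3.1}, there is a sequence $S$ over $X\setminus(X'\cup\{h\})$ such that $T=g^qS$ is minimal modulo $\la X'\cup\{h\}\ra$. Write $\sigma(T)\in bh+\la X'\ra$ with $b\in[0,a-1]$. Then $b\ne0$ because $y\notin\la X\setminus\{h\}\ra$. Hence the three sequences
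\[
T(-h)^b,\qquad h^a,\qquad Th^{a-b}
\]
are minimal modulo $\la X'\ra$ (Lemma \ref{3.1}), and the first two sums add up to the third. The second sum lies outside $\la X'\setminus\{e\}\ra$ by the choice of $e$. So do the other two, because $y\notin\la X\setminus\{e\}\ra$. This contradicts Lemma \ref{3.2}.2 and proves the claim.

After changing the signs of some elements of $X$, we can write $y=\sum_{h\in X}c_hh$ with $1\le c_h\le\ord(h)/2$. Fix $e\in X$, and consider
\[
T_j=g^{jq}\prod_{h\in X\setminus\{e\}}h^{\ord(h)-jc_h},\qquad\text{with}\quad\sigma(T_j)=jc_ee\qquad(j=1,2).
\]
Both sequences are minimal modulo $\la e\ra$. For $T_1$ this is Lemma \ref{3.1}. A subsequence of $T_2$ with sum in $\la e\ra$ contains $g$ exactly $0$, $q$, or $2q$ times. By independence, it is empty in the first case and equal to $T_2$ in the last. In the middle case it would contain each $h\in X\setminus\{e\}$ exactly $\ord(h)-c_h$ times, which is more often than $T_2$ does. Now Lemma \ref{3.2}.2, applied to $\{e\}$ and $T_1,T_1,T_2$, gives $2c_ee=0$. Since $e$ was arbitrary, $2y=0$.
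\end{proof}

\begin{lemma}\label{3.4}
Let $g\in G_0$.
\begin{enumerate}
\item If $ag,bg\in G_0$ with $1\le a<b$ and $2a<\ord(g)$, then $b\ge2a$.
\item Let $X\subset G_0$, let $q$ be the order of $g$ modulo $\la X\ra$, and suppose that $qg\neq0$. Then every $h\in G_0\cap\la g\ra$ with $h\notin\la X\ra$ has the form $h=\pm ag$ with $1\le a\le q/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts use the same equation. Let $h=ag\in G_0$ with $1\le a<\ord(g)$, let $a<b<2a$, and put $V=h^2(-g)^{2a-b}$, so that $\sigma(V)=bg$. Every proper nonempty subsequence of $V$ has sum $cg$ for an integer $c$ with
\begin{equation}\label{eq:subsums}
-a<c\le2a\qquad\text{and}\qquad c\notin\{0,b\}.
\end{equation}
For any sequence $S$ we have $\big(h(-g)^a\big)^2\cdot(g^bS)=(VS)\cdot\big((-g)g\big)^b$. Therefore,
\begin{equation}\label{eq:two}
\text{if $g^bS$ and $VS$ are atoms, then $b\equiv2$.}
\end{equation}

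1. Assume that $b<2a$. Since $2a<\ord(g)$, the sequence $g^b$ is zero-sum free, and so is $V$ by \eqref{eq:subsums}. Thus \eqref{eq:two} applies to the one-term sequence $S=(-bg)$ and gives $b\equiv2$. But Lemma \ref{3.2}.1, applied to the one-term sequence $(bg)$, gives $b\equiv1$.

2. Put $y=qg$, so that $\la g\ra\cap\la X\ra=\la y\ra$. We first show that $q\equiv1$ and that $h=\pm ag$ with $a\in[1,q-1]$. By Lemma \ref{3.3} there are two cases.

\smallskip\noindent
CASE 1: \ $2y=0$.

Then $\ord(g)=2q$ and $h\neq y$, so $h$ has the required form. Since $\la g\ra\cap\la X\ra=\{0,y\}$, a shortest sequence over $X$ with sum $y=qg$ is minimal modulo $\la g\ra$. Lemma \ref{3.2}.1 gives $q\equiv1$.

\smallskip\noindent
CASE 2: \ $y\in\la e\ra$ for some $e\in X$.

Then $g^q$ is minimal modulo $\la e\ra$, and Lemma \ref{3.2}.1 gives $q=|g^q|\equiv1$. Write $h\in cg+\la y\ra$ with $c\in[1,q-1]$. By Lemma \ref{3.1}, the sequences $h(-g)^c$ and $hg^{q-c}$ are also minimal modulo $\la e\ra$. Their sums differ by $\sigma(g^q)\ne0$, so one of them is zero by Lemma \ref{3.2}.2. Thus $h=cg$ or $h=-(q-c)g$.

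\smallskip
Replacing $h$ by $-h$ if necessary, we have $h=ag$ with $a<q$. Assume that $q<2a$, and form $V$ with $b=q$. By \eqref{eq:subsums}, $V$ is minimal modulo $\la X\ra$, as is $g^q$. Let $S$ be a zero-sum free sequence over $X$ with sum $-y$. Then $g^qS$ and $VS$ are atoms by Lemma \ref{3.1}. So \eqref{eq:two} gives $q\equiv2$, a contradiction.
\end{proof}

We can now prove the zero-sum statement formulated as Conjecture 1.1 in \cite{BGZ}. The exchange of terms which bounds the multiplicity $m$ below is familiar from work on unsplittable sequences (see \cite{XY}).

\begin{theorem}\label{3.5}
Suppose that $G$ is neither cyclic nor an elementary $2$-group. Then $\delta\big(\supp((-U)U)\big)=1$ for every atom $U$ of length $\mathsf D(G)$.
\end{theorem}

\begin{proof}
Put $G_0=\supp((-U)U)$. By \eqref{eq:length} we have $\delta(G_0)\ne0$. Assume that $\delta(G_0)\ge2$, so that the preceding lemmas apply.

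If $h$ is a term of $U$ and $x\in G$, then $xUh^{-1}$ has length $\mathsf D(G)$, whereas $Uh^{-1}$ is zero-sum free. Hence
\begin{equation}\label{eq:exchange}
xUh^{-1}\ \text{ has a zero-sum subsequence which does not divide }\ Uh^{-1}.
\end{equation}
In particular, $\supp(U)$ generates $G$. Among the cyclic subgroups generated by terms of $U$, let $C$ be one of largest order. Then $|C|\ge3$, because $G$ is not an elementary $2$-group. Let $Y$ be the set of elements of $\supp(U)$ which generate $C$, put $X=\supp(U)\setminus Y$, and write $U=U_XU_Y$ accordingly. Since $G$ is not cyclic, $X\ne\emptyset$. Choose $g\in Y$ with the largest multiplicity $m$ in $U$, and let $q$ be the order of $g$ modulo $\la X\ra$.

The element $\sigma(U_Y)=-\sigma(U_X)$ of $C\cap\la X\ra$ is nonzero, so $qg\ne0$. We also have $q\ge2$. Otherwise Lemma \ref{3.3} gives $g\in\la e\ra$ for some $e\in X$, and then $e$ generates $C$ by the maximality of $|C|$, contrary to $e\notin Y$. The sequence $U_Xg^{q-1}$ is zero-sum free and hence shorter than $U$. Therefore
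\begin{equation}\label{eq:lower}
|U_Y|\ge q .
\end{equation}

For any term $h\ne g$ of $U$, \eqref{eq:exchange} with $x=g$ provides a zero-sum sequence
\[
g^{m+1}W_h\qquad\text{with}\qquad W_h\mid Ug^{-m}h^{-1}.
\]
If $Y=\{g\}$, then $(m+1)g=-\sigma(W_h)$ and $mg=-\sigma(U_X)$ both lie in $\la X\ra$, contrary to $q\ge2$. Hence $t=|Y|\ge2$.

No element of $Y$ lies in $\la X\ra$, because $q\ge2$. No two of them are negatives of each other, because $U$ is an atom of length at least three. By Lemma \ref{3.4}.2 they can be written as $\pm a_1g,\ldots,\pm a_tg$, for suitable signs, with
\[
1=a_1<a_2<\ldots<a_t\le q/2 .
\]
As $q<\ord(g)$, Lemma \ref{3.4}.1 gives $a_{i+1}\ge2a_i$ for all $i<t$. Thus $a_2\le q/2^{t-1}$.

Next we show that $m<a_2$. Assume that $a_2\le m$, and let $h=\pm a_2g\in Y$. If $h=-a_2g$, then $hg^{a_2}$ is a proper zero-sum subsequence of $U$, because $X\neq\emptyset$. If $h=a_2g$, then $hg^{m+1-a_2}W_h$ is one, because $a_2\ge2$. Both are impossible. It follows that
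\[
|U_Y|\le tm<ta_2\le\frac{t}{2^{t-1}}\,q\le q,
\]
which contradicts \eqref{eq:lower}.
\end{proof}

\begin{theorem}\label{3.6}
Let $H$ be a transfer Krull monoid over a finite abelian group $G$ with $|G|\ge3$. If $G$ is cyclic or an elementary $2$-group, then $\mathsf D(G)-2\in\Delta_\rho(H)$. Moreover, $\Delta_\rho(H)=\{1\}$ if and only if $G$ is neither cyclic of order at least four nor an elementary $2$-group of rank at least three.
\end{theorem}

\begin{proof}
If $G$ is neither cyclic nor an elementary $2$-group, then $\Delta_\rho(G)=\{1\}$ by Lemma \ref{2.1} and Theorem \ref{3.5}. For $C_3$ and $C_2\oplus C_2$ we have $\mathsf D(G)=3$, and the same conclusion follows from Lemma \ref{2.1} and \eqref{eq:length}.

If $G=\la g\ra$ has order $n$, let $U=g^n$. If $G$ is an elementary $2$-group with basis $(e_1,\ldots,e_r)$, let $U=e_0e_1\cdot\ldots\cdot e_r$, where $e_0=e_1+\ldots+e_r$. In both cases $|U|=\mathsf D(G)$, and every atom over $G_0=\supp((-U)U)$ other than $\pm U$ has length two. A factorization of $B\in\mathcal B(G_0)$ with $j$ factors from $\{U,-U\}$ therefore has length
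\begin{equation}\label{eq:exceptional}
\frac{|B|}{2}-\frac j2\,\big(\mathsf D(G)-2\big).
\end{equation}
The parity of $j$ depends only on $B$. Indeed, in the cyclic case $B$ determines the number of factors $U$ minus the number of factors $-U$, and in the other case $j$ has the parity of the multiplicity of $e_0$ in $B$. Together with \eqref{eq:length} this gives $\delta(G_0)=\mathsf D(G)-2$, which lies in $\Delta_\rho(G)$ by Lemma \ref{2.1}.2. This number is $n-2$ or $r-1$, so it exceeds one if $n\ge4$ or $r\ge3$, respectively.
\end{proof}

\section{Cyclic groups and elementary $2$-groups}\label{4}

The proof of the main theorem is complete. We add the finer statements of \cite{GZ} for the two exceptional families. They involve the set
\[
\Delta_\rho^*(G)=\{\delta(\supp(B))\mid B\in\mathcal B(G)\text{ has maximal elasticity}\},
\]
which is contained in $\Delta_\rho(G)$ by Lemma \ref{2.1}.2. For both families, the preceding proof shows that $\mathsf D(G)-2\in\Delta^*_\rho(G)$. The proofs of Theorems \ref{4.1} and \ref{4.2}.1 are condensed versions of the arguments in \cite{GZ}, while Theorem \ref{4.2}.2 is an application of Lemma \ref{3.4}.

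\begin{theorem}\label{4.1}
If $G$ is an elementary $2$-group of rank $r\ge2$, then $\Delta_\rho^*(G)=\Delta_\rho(G)=\{1,r-1\}$.
\end{theorem}

\begin{proof}
Let $B$ have maximal elasticity, and let $U$ be an atom of length $\mathsf D(G)=r+1$ dividing $B$. Then $U=e_0e_1\cdot\ldots\cdot e_r$, where $(e_1,\ldots,e_r)$ is a basis with sum $e_0$. If $B$ is a power of $U$, then $\mathsf L(B)$ is an arithmetical progression with difference $r-1$, by \eqref{eq:exceptional}. Otherwise $B$ is divisible by an atom $V\ne U$ of length $r+1$; this does occur for $r\ge3$, for instance with $B=U^2V^2$. It suffices to show that in this case $\mathsf L(B)$ contains two consecutive integers.

Write the terms of $V$ as $e_I=\sum_{i\in I}e_i$, with $r+1$ distinct nonempty sets $I\subset[1,r]$. Assume that any two of these sets are nested or disjoint, and let $I$ be a maximal one. Since $\sigma(V)=0$, the maximal sets among those properly contained in $I$ partition $I$. Together with $I$ they give a zero-sum subsequence of $V$. So the partition has $r$ parts and $V=U$, a contradiction.

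Thus two of the sets, say $I$ and $J$, are neither nested nor disjoint. Let $P$ be their symmetric difference and $Q=[0,r]\setminus P$. Each of $I$, $J$, $[0,r]\setminus I$, and $[0,r]\setminus J$ meets both $P$ and $Q$. Hence the two factors on the right of
\[
U\cdot e_I^2\cdot e_J^2=\Big(e_Ie_J\prod_{i\in P}e_i\Big)\Big(e_Ie_J\prod_{i\in Q}e_i\Big)
\]
are atoms. This sequence has the lengths $2$ and $3$. It divides $B$, because $e_I,e_J\notin\supp(U)$ and all multiplicities in $B$ are even by Lemma \ref{2.1}.1.
\end{proof}

\begin{theorem}\label{4.2}
Let $G$ be cyclic of order $n\ge3$.
\begin{enumerate}
\item $n-2\in\Delta_\rho^*(G)=\Delta_\rho(G)$.
\item $1\in\Delta_\rho(G)$ if and only if $n\notin\{4,6,10\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the classical fact that the atoms of length $\mathsf D(G)=n$ are the sequences $g^n$ with $\la g\ra=G$ (\cite[Theorem 5.1.10]{GH}). Given a generator $g$ and $V=\prod_i(a_ig)$ with all $a_i\in[1,n-1]$, let $\|V\|=\frac1n\sum_ia_i$ be its $g$-norm. The norm is additive. So $d$ divides $\delta(G_0)$ whenever all atoms over $G_0$ have norm congruent to $1$ modulo $d$.

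1. Let $d\in\Delta_\rho(G)$. By Lemma \ref{2.1}.3 there are a generator $g$ and a sequence $B$, divisible by $g^{n^2}$, such that $\mathsf L(B)$ satisfies \eqref{eq:def} with $k\geq 1$. Put $G_0=\supp(B)$, so that $\delta(G_0)$ divides $d$. Each element of $G_0$ occurs at least $n$ times in $B$. Hence, for any atom $V=\prod_i(a_ig)$ over $G_0$, the sequence
\[
V\cdot(g^n)^{|V|-\|V\|}=\prod_i\big((a_ig)g^{n-a_i}\big)
\]
divides $B$. Counting the atoms on both sides gives $\|V\|\equiv1\pmod d$. Thus $d=\delta(G_0)\in\Delta^*_\rho(G)$.

2. Let $G_0$ be the set of all generators, and fix $g\in G_0$. Every sequence of maximal elasticity lies in $\mathcal B(G_0)$, and $\prod_{h\in G_0}h^n$ is such a sequence. So, by Lemma \ref{2.1}.2, $1\in\Delta_\rho(G)$ if and only if $\delta(G_0)=1$.

If $n\in\{3,4,6\}$, then $G_0=\{g,-g\}$ and $\delta(G_0)=n-2$. If $n=10$, the atoms over $G_0$ of length greater than two are, up to sign,
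\[
g^{10},\quad g^7(3g),\quad g^4(3g)^2,\quad g(3g)^3,\quad(3g)^{10},\quad g^3(7g),\quad g^2(7g)^4,\quad g(7g)^7 .
\]
They have even length and odd norm. Since $\|{-V}\|=|V|-\|V\|$, and atoms of length two have norm one, $\delta(G_0)$ is even.

For any other $n$, put $a=(n-1)/2$ if $n$ is odd, $a=n/2-1$ if $4\mid n$, and $a=n/2-2$ otherwise. Then $\gcd(a,n)=1$ and $n/3<a<n/2$. So $ag$ and $(n-a)g$ lie in $G_0$ and $a<n-a<2a<n$. By Lemma \ref{3.4}.1 this rules out $\delta(G_0)\ge2$, whence $\delta(G_0)=1$.
\end{proof}

Theorems \ref{3.6}, \ref{4.1}, and \ref{4.2} together give \cite[Theorem 3.5]{GZ}.

\begin{corollary}\label{4.3}
For a transfer Krull monoid $H$ over a finite abelian group $G$ with $|G|\ge3$, we have $1\notin\Delta_\rho(H)$ exactly when $G$ is isomorphic to $C_4$, $C_6$, or $C_{10}$.
\end{corollary}

\end{document}
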